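\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Dilaton limited Hawking radiation in the AdS$_2$ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Hawking flux of a scalar field on the AdS$_2$ black hole depends on its dilaton coupling $\gamma$ and on what is attached to the boundary. We bound the luminosity that any causal apparatus outside a radius $r_c$ can extract, whether it is linear or not, passive or driven. The luminosity is less than $T_H/C$, where $C$ is an elementary integral of the dilaton. The bound is asymptotically attained for large $CT_H$. Consequently, radiation can leave through the conformal boundary if and only if $|\gamma|<1$. For the Jackiw-Teitelboim coupling $\gamma=1$, the maximal luminosity falls as $2\pi T_H^2/\ln(r_c/r_H)$. For $|\gamma|=2$ we find the maximum exactly at every $r_c$. Finally, we discuss the $s$-wave of the BTZ black hole.
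\end{abstract}
\maketitle

Black holes in anti-de Sitter (AdS) spacetime evaporate when the boundary is coupled to an external system \cite{rocha,page}. The standard example is conformal matter on the AdS$_2$ black hole of Jackiw-Teitelboim (JT) gravity, which passes into a bath without reflection \cite{emv,aemm}. Matter obtained by dimensional reduction also couples to the dilaton, and it is partly reflected before it reaches the bath.

Kim and Oh \cite{ko} studied this reflection for two values of the dilaton coupling, $\gamma=0$ and $\gamma=1$. They found no reflection in the first case and a low-frequency reflection coefficient in the second, and concluded that the dilaton drives the Hawking radiation. They also noted that the splitting of the field into ingoing and outgoing parts at the boundary is ambiguous. The modes have since been obtained for general $\gamma$ \cite{bsb,cos}. Greybody factors in AdS have been computed for particular splittings \cite{bss,hns}, and luminosities for particular baths and absorbing screens \cite{rocha,sa}. Each of these emission rates depends on a choice made at the boundary. To our knowledge, the best bound independent of that choice is the single-channel value $\pi T_H^2/12$ \cite{pendry,bm}, which does not involve the dilaton.

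In this paper, we remove the ambiguity by optimizing over everything that can be placed outside a radius $r_c$. For every real $\gamma\neq0$ we show that the luminosity satisfies
\begin{equation}\label{main}
L<\frac{T_H}{C},\qquad
C=\frac{1}{2\pi T_H}\int_1^{r_c/r_H}\frac{y^{|\gamma|}-y^{-|\gamma|}}{y^2-1}\,dy .
\end{equation}
We then show that the supremum $L_{\max}$ of $L$ obeys $CL_{\max}/T_H\to1$ as $CT_H\to\infty$, uniformly in $\gamma$ and $r_c$. It equals $\pi T_H^2/12$ only for $\gamma=0$, and we calculate it exactly for $|\gamma|=2$.

The idea that causality limits broadband transmission comes from the theory of passive linear networks of Bode, Fano and Youla \cite{bfy}, and we also use the noise inequality for amplifiers \cite{caves}. Related bounds are known for classical feedback on a noisy $RC$ circuit \cite{sdnm}, and for quantum junctions between two baths with proportional spectral densities \cite{ts}. The bound (\ref{main}) is a quantum bound that contains no parameter of the absorbing system.

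Let us take the background of Ref.~\cite{ko},
\begin{equation}
ds^2=-\Big(\frac{r^2}{\ell^2}-M\Big)dt^2+\Big(\frac{r^2}{\ell^2}-M\Big)^{-1}dr^2,
\qquad \psi=\gamma\ln\frac r\ell+\psi_0 ,
\end{equation}
with $r_H=\sqrt M\ell$ and $T_H=r_H/2\pi\ell^2$, and a test field obeying $\nabla^2f+\nabla_\mu\psi\nabla^\mu f=0$. We use units in which $2\pi T_H=1$ and put $r=r_H\coth x$. The horizon is at $x=\infty$, and the wall $r=r_c$ is at $x=\epsilon>0$. The action is $\frac12\int dt\,dx\,h[(\partial_tf)^2-(\partial_xf)^2]$ with $h=e^{\psi-\psi(r_H)}=\coth^\gamma x$. In terms of $V=\partial_tf$ and $I=-h\partial_xf$, the field equation is
\begin{equation}\label{eom}
\partial_xV=-h^{-1}\partial_tI,\qquad \partial_xI=-h\,\partial_tV ,
\end{equation}
and $VI$ is the energy flux towards the horizon. Exchanging $V$ and $I$ reverses the sign of $\gamma$, so we may assume $\gamma\ge0$. We write
\begin{equation}
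\phi=\ln h,\qquad k=-\frac{\phi'}{2}=\frac{\gamma}{\sinh2x},\qquad
C(x)=\int_x^\infty(h-h^{-1})\,dy ,
\end{equation}
where a prime denotes $\partial_x$. The constant in Eq.~(\ref{main}) is $C=C(\epsilon)$.

For $(V,I)=(v,j)e^{st}$ with $s=-i\omega$, the solution that is ingoing at the horizon, $v\simeq j\simeq e^{-sx}$, is hypergeometric \cite{bsb,cos}:
\begin{equation}\label{modes}
v=(2\cosh x)^{-s}\,{}_2F_1\Big(\frac s2,\frac{1-\gamma+s}2;1+s;\frac1{\cosh^2x}\Big),
\qquad j=v\big|_{\gamma\to-\gamma}.
\end{equation}
The combinations $u_\pm=\frac12e^{sx}(h^{1/2}v\pm h^{-1/2}j)$ satisfy
\[
u_+=1+\int_x^\infty k\,u_-\,dy,\qquad u_-=\int_x^\infty e^{-2s(y-x)}k\,u_+\,dy .
\]
Since $k$ is integrable on $[\epsilon,\infty)$, iteration converges uniformly for ${\rm Re}\,s\ge0$. The wall values $v_c=e^{s\epsilon}v(\epsilon)$ and $j_c=e^{s\epsilon}j(\epsilon)$ are therefore bounded and analytic in the right half plane, and both equal $1$ at $s=0$. For real $\omega$, Eq.~(\ref{eom}) gives $v\bar j=1+i\sigma$ with real $\sigma$, $\sigma(\infty)=0$, and
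\begin{equation}\label{flow}
(|v|^2)'=\frac{2\omega\sigma}h,\qquad (|j|^2)'=-2\omega h\sigma,\qquad
\sigma'=\omega\Big(\frac{|j|^2}h-h|v|^2\Big).
\end{equation}

Near the horizon the quantum field splits as $V=a(t+x-\epsilon)+b(t-x+\epsilon)$, where $a$ is outgoing and $b$ is ingoing. We expand
\[
a(t)=\int_0^\infty\frac{d\omega}{2\pi}\sqrt{\frac\omega2}\,\big(a_\omega e^{-i\omega t}+{\rm h.c.}\big),
\]
and likewise the other fields. At the wall,
\begin{equation}\label{wall}
V_\omega=v_cb_\omega+\bar v_ca_\omega,\qquad I_\omega=j_cb_\omega-\bar j_ca_\omega .
\end{equation}
By an apparatus we mean any quantum system in $r\ge r_c$ that is consistent with three conditions.
\begin{enumerate}
\item[(i)] For $r<r_c$ the field is the canonical free field (\ref{eom}). Thus $[a_\omega,a^\dagger_{\omega'}]=[b_\omega,b^\dagger_{\omega'}]=2\pi\delta(\omega-\omega')$.
\item[(ii)] The outgoing modes are thermal, with $n=(e^{2\pi\omega}-1)^{-1}$, as in the Unruh state \cite{unruh}. The apparatus starts in an arbitrary state uncorrelated with them, and it has no access to their partners behind the horizon.
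\item[(iii)] The fields $V(t,\epsilon)$ and $I(t,\epsilon)$ commute with $a(t')$ for $t'>t$. This is microcausality, since the ray $t'$ has not yet reached the wall.
\end{enumerate}
The apparatus may be interacting and time dependent, and it may use measurement and feedback.

All two-point functions below are averaged over a common shift of their times. We assume that these long-time averages exist, as they do in stationary and periodic states. They define an ingoing occupation number $N$ and a mean reflection amplitude $\rho$,
\[
\langle b^\dagger_\omega b_{\omega'}\rangle=2\pi\delta(\omega-\omega')N(\omega),\qquad
\langle[b_\omega,a^\dagger_{\omega'}]\rangle=2\pi\delta(\omega-\omega')\rho(\omega),
\]
with $\rho(-\omega)=\bar\rho(\omega)$. The luminosity is the mean rate at which the black hole loses energy,
\begin{equation}\label{lum}
L=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,(n-N).
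\end{equation}
Sharp lines in $N$ only lower $L$ and may be dropped in deriving upper bounds. We may also assume $\int\omega N\,d\omega<\infty$, since otherwise $L=-\infty$.

The simplest apparatus is a passive linear bath in its ground state. It imposes $I=-Z(s)V$ up to vacuum noise, where $Z$ is analytic with ${\rm Re}\,Z\ge0$ in the right half plane and is real for real $s$. Every such $Z$ is realized by harmonic oscillators attached to the wall \cite{flo}. A constant $Z=z>0$ is a flat half line on which $h=z$. From Eq.~(\ref{wall}), the reflection and absorption coefficients at all frequencies are
\begin{equation}\label{AR}
\rho=\frac{\bar j_c-Z\bar v_c}{j_c+Zv_c},\qquad R=|\rho|^2,\qquad
A=1-R=\frac{4\,{\rm Re}\,Z}{|j_c+Zv_c|^2}.
\end{equation}
Here $N=Rn$, so the emitted spectrum is $An$.

For the first case, $\gamma=0$, we have $v_c=j_c=1$. The bath $Z=1$ gives $R=0$, as in Ref.~\cite{ko}, and hence $N=0$. Since $N\ge0$ for any apparatus, $L_{\max}=\pi T_H^2/12$. The absence of reflection thus corresponds to the largest possible emission.

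Let us now turn to the second case, $\gamma>0$, with an arbitrary apparatus. We first bound $L$ in terms of $\rho$ alone. By (ii), the density matrix $\varrho$ obeys $a^\dagger_\omega\varrho=e^{2\pi\omega}\varrho\,a^\dagger_\omega$. Hence $\langle Ba^\dagger_\omega\rangle=e^{2\pi\omega}\langle a^\dagger_\omega B\rangle$ for every operator $B$, however nonlinear. The spectral densities of $\langle a^\dagger b\rangle$ and $\langle ba^\dagger\rangle$ are therefore $n\rho$ and $(1+n)\rho$. The Schwarz inequality for the two operator orderings gives
\begin{equation}\label{schwarz}
N\ge n|\rho|^2,\qquad 1+N\ge(1+n)|\rho|^2 .
\end{equation}
It also shows that $\rho$ has no singular part, because the spectrum of $a$ has none. Taking a convex combination of the two inequalities at each frequency, we obtain
\begin{equation}\label{weight}
L\le\int_0^\infty\frac{d\omega}{2\pi}\,w\,(1-|\rho|^2)
\qquad\text{whenever}\qquad \omega n\le w(\omega)\le\omega(1+n).
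\end{equation}
We have not assumed $|\rho|\le1$.

Next, causality gives a sum rule for $\rho$. Let $H^2$ be the space of square integrable functions of $\omega$ whose Fourier transforms vanish for $t<0$. It contains every function that is analytic and $O(|1+s|^{-1})$ in the right half plane, and the product of two of its elements integrates to zero \cite{duren}. Fix $p>0$. Eq.~(\ref{schwarz}) implies $|\rho|^2\le1+2\pi\omega N$, so $\rho/(p+s)$ is square integrable. By Eq.~(\ref{wall}),
\[
\langle[V(t,\epsilon),a(0)]\rangle=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac\omega2\,(v_c\rho+\bar v_c)\,e^{-i\omega t},
\]
and this vanishes for $t<0$ by (iii). The transform of $(v_c\rho+\bar v_c)/(p+s)$ is then constant for $t<0$. Being square integrable, it is zero there. The same argument applies to $I$, so that
\begin{equation}\label{causal}
\frac{v_c\rho+\bar v_c}{p+s}\in H^2,\qquad \frac{j_c\rho-\bar j_c}{p+s}\in H^2 .
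\end{equation}

At the real point $s=p$, Eq.~(\ref{eom}) gives $(vj)'<0$, and $vj\to0$ at the horizon. Thus $Y=j/v$ is finite and positive. Put
\[
z=Y(\epsilon),\qquad K_\pm=j_c\pm zv_c,\qquad X=K_+\rho-\bar K_- .
\]
Then $X/(p+s)\in H^2$ by Eq.~(\ref{causal}). Also $K_-/(p-s)\in H^2$, because $K_-$ vanishes at $s=p$. Since $|K_+|^2-|K_-|^2=4z$ for real $\omega$,
\[
|K_+|^2(1-|\rho|^2)=4z-|X|^2-2\,{\rm Re}(XK_-).
\]
Divide by $p^2+\omega^2=(p+s)(p-s)$ and integrate. The last term drops out, leaving
\begin{equation}\label{sum}
\int_{-\infty}^\infty\frac{|K_+|^2(1-|\rho|^2)}{p^2+\omega^2}\,d\omega
=\frac{4\pi z}p-\int_{-\infty}^\infty\frac{|X|^2}{p^2+\omega^2}\,d\omega\le\frac{4\pi z}p .
\end{equation}

To combine Eqs.~(\ref{weight}) and (\ref{sum}), we need estimates of $|K_+|$ and $z$ that hold for all $\gamma$ and $\epsilon$. Note that $k$ is decreasing and $k=\gamma\sinh(\phi/\gamma)\ge\phi$. Hence $h-h^{-1}\le2\phi h\le-h'$, which integrates to
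\begin{equation}\label{Ch}
C(x)\le h-1 .
\end{equation}

Let $\omega>0$ and $S=\frac12(h|v|^2+|j|^2/h)$, so that $S\ge|v\bar j|\ge1$. Eq.~(\ref{flow}) gives $S'=k\sigma'/\omega$, and therefore
\[
\Big[\sigma-\frac{\omega(S-1)}k\Big]'=\frac{\omega(S-1)k'}{k^2}\le0 .
\]
The bracket vanishes at the horizon, because there $\sigma'\to0$ while $\int_x^\infty k\,dy=\phi/2\le k/2$. It is thus nonnegative, and so $\sigma\ge0$. By Eq.~(\ref{flow}), $|j|\ge1$, and $|v|$ increases from $|v(0)|$ to $1$. Gauss's sum and the duplication formula give
\[
v(0)=\frac{\Gamma(\frac{1+s}2)\,\Gamma(\frac{1+\gamma}2)}{\sqrt\pi\,\Gamma(\frac{1+\gamma+s}2)} .
\]
Using $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ and $|\Gamma(c+iy)|\le\Gamma(c)$ for $c>0$ \cite{as}, we find
\begin{equation}\label{vbound}
\frac1m\le|v|^2\le1,\qquad m\equiv\cosh\frac{\pi\omega}2 .
\end{equation}

The last of Eqs.~(\ref{flow}) now gives $\sigma\le\omega C(x)$. The second then gives
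\[
|j_c|^2\le1+2\omega^2\int_\epsilon^\infty h\,C(x)\,dx
=1+\omega^2\Big(C^2+2\int_\epsilon^\infty\frac{C(x)}h\,dx\Big).
\]
By Eq.~(\ref{Ch}), $2C(x)/h\le2(1-h^{-1})\le h-h^{-1}$. Since $|K_+|^2=|j_c|^2+z^2|v_c|^2+2z$, we have for any $z>0$
\begin{equation}\label{Kup}
|K_+|^2\le(1+z)^2+\omega^2(C^2+C).
\end{equation}

For a lower bound, insert $|j|^2=(1+\sigma^2)/|v|^2$ into $|K_+|^2$ and into Eq.~(\ref{flow}):
\begin{equation}\label{Kid}
|K_+|^2=\Big(\frac1{|v|}+z|v|\Big)^2+\frac{\sigma^2}{|v|^2}\quad(x=\epsilon),\qquad
\Big(\frac\sigma{|v|}\Big)'=-\omega|v|\Big(h-\frac1{h|v|^4}\Big).
\end{equation}
We integrate the second equation over the region where $h\ge m$, and use $\sigma\ge0$ and Eq.~(\ref{vbound}). At the wall this gives
\[
\frac\sigma{|v|}\ge\frac\omega{\sqrt m}\int_\epsilon^\infty\Big(h-\frac{m^2}h\Big)_+dx ,
\]
where $(y)_+=\max(y,0)$. The integral falls short of $C$ by
\[
\Delta=\int_\epsilon^\infty\min\Big(h-\frac1h,\ \frac{m^2-1}h\Big)dx .
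\]
Since $|dx|\le|d\phi|/2\phi$ and $\sinh\phi\le\phi\cosh\phi$, we get, with $\phi_0=\ln m$,
\[
\Delta\le\int_0^{\phi_0}\frac{\sinh\phi}\phi\,d\phi+\frac{m^2-1}{2\phi_0}\int_{\phi_0}^\infty e^{-\phi}d\phi
\le\sinh\phi_0+\cosh\phi_0=m .
\]
The first term of $|K_+|^2$ in Eq.~(\ref{Kid}) is at least $(1+z)^2|v|^2$, so
\begin{equation}\label{Klow}
m|K_+|^2\ge(1+z)^2+\omega^2(C-m)_+^2 .
\end{equation}

To estimate $z$, note that $Y'=p(Y^2/h-h)$ with $Y(\infty)=1$. Compare $Y$ with $Y_\alpha=1+\alpha C(x)$, where $\alpha>0$. The difference obeys
\[
(Y-Y_\alpha)'=\frac{p(Y+Y_\alpha)}h(Y-Y_\alpha)+\frac{q_\alpha}h,\qquad
q_\alpha=p(Y_\alpha^2-1)-(p-\alpha)(h^2-1).
\]
It vanishes at the horizon, so if $q_\alpha$ has a fixed sign, $Y-Y_\alpha$ has the opposite sign. For $\alpha=p$ we have $q_\alpha\ge0$. For $\alpha=p/(1+p)$ we have $q_\alpha\le p\alpha[(1+C(x))^2-h^2]\le0$ by Eq.~(\ref{Ch}). Therefore
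\begin{equation}\label{zb}
1+\frac{pC}{1+p}\le z\le1+pC .
\end{equation}

We now choose $p$ and the weight by
\begin{equation}\label{choice}
p^2C=3(1+p),\qquad w=\frac{T_H\,p^2|K_+|^2}{(1+z)^2(p^2+\omega^2)} ,
\end{equation}
so that $1+z\ge2+3/p$. We must check that $w$ lies in the range allowed by Eq.~(\ref{weight}). For the upper limit,
\[
C^2+C=\frac{3(1+p)(p^2+3p+3)}{p^4}\le\frac{(1+p)(2p+3)^2}{p^4}\le\frac{(1+p)(1+z)^2}{p^2}.
\]
Eq.~(\ref{Kup}) then gives
\[
\frac w{T_H}\le1+\frac{p\omega^2}{p^2+\omega^2}\le1+\frac\omega2\le\frac{2\pi\omega}{1-e^{-2\pi\omega}}=\frac{\omega(1+n)}{T_H}.
\]

For the lower limit, Eq.~(\ref{zb}) gives $(1+z)/p\le(C-m)_++m+2/p$. The triangle inequality and Eq.~(\ref{Klow}) yield
\[
(1+z)\sqrt{1+\frac{\omega^2}{p^2}}\le\sqrt m\,|K_+|+\omega\Big(m+\frac2p\Big)
\le\sqrt m\,|K_+|\Big(1+\frac23m\omega\Big).
\]
In the last step we used $m+2/p\le\frac23m(1+z)$ and $1+z\le\sqrt m\,|K_+|$. With $y=\pi\omega/2$, we have $\frac23\omega\le\frac12y$, and thus
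\[
\frac{T_H}w\le\cosh y\Big(1+\frac y2\cosh y\Big)^2,\qquad
\frac{T_H}{\omega n}=e^{2y}\cosh y\,\frac{\sinh y}y .
\]
The Taylor series shows that $\sinh y/y\ge(1+y^2/12)^2$. Moreover,
\begin{align*}
e^y\Big(1+\frac{y^2}{12}\Big)-\frac y2\cosh y
&\ge(1+y)\Big(1-\frac y4+\frac{y^2}{12}\Big)-\frac y4\\
&=1+\frac y{12}(6-2y+y^2)\ge1 .
\end{align*}
Hence $w\ge\omega n$, as required.

Substituting Eq.~(\ref{choice}) into Eq.~(\ref{weight}) and using the sum rule (\ref{sum}), we obtain
\begin{equation}\label{done}
L\le\frac{T_H\,pz}{(1+z)^2}<\frac{T_H\,p}{z+2}\le\frac{T_H\,p^2}{3(1+p)}=\frac{T_H}C .
\end{equation}
This proves Eq.~(\ref{main}).

The sum rule also shows that $L_{\max}<\pi T_H^2/12$ for every $\gamma\ne0$, however small. Otherwise there would be a sequence of apparatuses with $\int\omega N\,d\omega\to0$. Use $|\rho|^2\le N/n$ below an arbitrarily large frequency, and $|\rho|^2\le1+2\pi\omega N$ above it. This gives $\int|\rho|^2d\omega/(p^2+\omega^2)\to0$. The left side of Eq.~(\ref{sum}) would then tend to $4\pi z/p+\int|K_-|^2d\omega/(p^2+\omega^2)$. This exceeds $4\pi z/p$, because $K_-=1-z\neq0$ at $\omega=0$, and we have a contradiction.

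Let us next show that Eq.~(\ref{main}) is sharp. Attach the flat bath $Z=z$, where $z>0$ is now arbitrary. Put $\tilde C=\sqrt{C^2+C}$ and $\eta=(1+z)/\tilde C$. Eqs.~(\ref{AR}) and (\ref{Kup}) give
\begin{equation}\label{low}
L\ge\frac{2z}{\pi\tilde C^2}\int_0^\infty\frac{\omega n\,d\omega}{\omega^2+\eta^2}
=\frac{T_H}{\tilde C}\,\frac z{1+z}\,\Big\{2\eta\big[\ln\eta-\Psi(\eta)\big]-1\Big\},
\end{equation}
where $\Psi$ is the digamma function and we used Binet's integral \cite{as}. The factor in braces is $1+O(\eta\ln\eta)$ for small $\eta$, and it is asymptotic to $1/(6\eta)$ for large $\eta$. Choosing $z=\sqrt C$, we find for $C\to\infty$
\begin{equation}\label{sharp}
\frac{T_H}C\Big[1-O\Big(\frac{\ln C}{\sqrt C}\Big)\Big]\le L_{\max}<\frac{T_H}C ,
\end{equation}
where the error term depends on $C$ only. Choosing $z=1$ instead, the right side of Eq.~(\ref{low}) tends to $\pi T_H^2/12$ as $C\to0$ and is asymptotic to $T_H/2C$ as $C\to\infty$. It is continuous and positive in between. Thus $L_{\max}$ lies within a universal constant factor of $\min(\pi T_H^2/12,\,T_H/C)$ for all $\gamma$ and $r_c$.

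The integral in Eq.~(\ref{main}) converges as $r_c\to\infty$ precisely when $|\gamma|<1$, and its value is then $\frac\pi2\tan\frac{\pi|\gamma|}2$. For $|\gamma|=1$ it equals $\ln(r_c/r_H)$. Restoring units, we obtain three regimes as $r_c\to\infty$:
\begin{equation}\label{regimes}
\begin{array}{ll}
0<\lim L_{\max}\le4T_H^2\cot\dfrac{\pi|\gamma|}2, &\quad 0<|\gamma|<1,\\[3mm]
L_{\max}\sim\dfrac{2\pi T_H^2}{\ln(r_c/r_H)}, &\quad |\gamma|=1,\\[4mm]
L_{\max}\sim2\pi(|\gamma|-1)\,T_H^2\Big(\dfrac{r_H}{r_c}\Big)^{|\gamma|-1}, &\quad |\gamma|>1 .
\end{array}
\end{equation}
The limit in the first line exists because increasing $r_c$ only restricts the apparatus. The JT coupling is exactly marginal. It is also the coupling at which the freedom to choose a conservative boundary condition ends \cite{iw}, and beyond which alternative boundary conditions are known to produce ghosts \cite{am}.

Note that the usual transparent gluing, $Z=h(\epsilon)$, is far from optimal. Eqs.~(\ref{AR}) and (\ref{vbound}) give $A\le4m/h(\epsilon)$ in that case, so its luminosity is only $O\big(T_H^2(r_H/r_c)^{\gamma}\big)$.

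For $\gamma=2$ the maximum can be found at every $r_c$. With $\tau=r_H/r_c$, the modes are $v_c=(1+s\tau)/(1+s)$ and $j_c=(1+s/\tau)/(1+s)$. Put $\tilde\rho=\rho\,(1-s)/(1+s)$. Then
\[
(1+s\tau)\tilde\rho=(1-s)(v_c\rho+\bar v_c)-(1-s\tau).
\]
By Eq.~(\ref{causal}), $\tilde\rho/(1+s)\in H^2$, and $\tilde\rho(1)=-(1-\tau)/(1+\tau)$ for every apparatus. Jensen's inequality at $s=1$ \cite{duren} gives
\begin{equation}\label{jensen}
\frac1\pi\int_0^\infty\frac{\ln|\rho|^2}{1+\omega^2}\,d\omega\ge\ln\frac{r_c-r_H}{r_c+r_H}.
\end{equation}
Define
\begin{equation}
R_0(\omega)=\min\Big(1,\ \frac\lambda{(1+\omega^2)\,\omega n}\Big),
\end{equation}
and fix $\lambda$ so that $|\rho|^2=R_0$ saturates Eq.~(\ref{jensen}). The function $(1+\omega^2)\omega n$ is at most $T_H$ and tends to $T_H$ as $\omega\to0$. The left side of Eq.~(\ref{jensen}) therefore increases from $-\infty$ to $0$ as $\lambda$ goes from $0$ to $T_H$, and $\lambda$ is unique.

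The weight $w=\max\big(\omega n,\lambda/(1+\omega^2)\big)$ is allowed in Eq.~(\ref{weight}), because $\lambda<T_H\le\omega(1+n)$. It satisfies $wR_0=\lambda/(1+\omega^2)$. Since $|\rho|^2\ge R_0[1+\ln(|\rho|^2/R_0)]$, Eq.~(\ref{jensen}) implies $\int w|\rho|^2d\omega\ge\int wR_0\,d\omega$. Hence no apparatus exceeds
\begin{equation}\label{exact}
L_{\max}=\int_0^\infty\frac{d\omega}{2\pi}\Big(\frac\omega{e^{2\pi\omega}-1}-\frac\lambda{1+\omega^2}\Big)_+ .
\end{equation}

To attain this value, we use Richards' construction \cite{richards}:
\begin{equation}
\tilde\rho=-\exp\Big[\frac1\pi\int_0^\infty\frac{s\ln R_0(\nu)}{s^2+\nu^2}\,d\nu\Big],\qquad
P=\tau\,\frac{1-\tilde\rho}{1+\tilde\rho},\qquad Z=\frac{P-s}{\tau(1-sP)} .
\end{equation}
In the right half plane $|\tilde\rho|<1$, so ${\rm Re}\,P>0$, and the choice of $\lambda$ gives $P(1)=1$. Now
\[
\frac{1-\tau Z}{1+\tau Z}=\frac{1+s}{1-s}\,\frac{1-P}{1+P}
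\]
has modulus at most one by the Schwarz lemma, so $Z$ is passive. Inserting $Z$ in Eq.~(\ref{AR}) returns $\rho=\tilde\rho\,(1+s)/(1-s)$, so that $R=R_0$ and the luminosity is (\ref{exact}). For $|\gamma|=2$, therefore, no nonlinearity, driving or feedback improves on the best passive linear bath.

These results account for the ambiguity found in Ref.~\cite{ko}. By Eq.~(\ref{AR}), the reflection coefficient depends on the bath as well as on the black hole, and a suitable $Z$ makes it vanish at any one chosen frequency. It therefore does not define a temperature. The quantity $L_{\max}$ involves no such choice. It shows that the dilaton coupling always reduces the attainable Hawking flux.

Finally, the case $\gamma=1$ is the $s$-wave of a massless minimally coupled scalar on the static BTZ black hole \cite{btz}. The other angular modes may be counted as part of the apparatus. The $s$-wave luminosity is thus less than $2\pi T_H^2/\ln(r_c/r_H)$, even if the apparatus is not rotationally symmetric. A nonzero greybody factor that is independent of the cutoff, such as those defined by splitting the $s$-wave at infinity \cite{ko,bss}, would give a finite luminosity as $r_c\to\infty$. It cannot be the emission probability into any apparatus obeying (i)--(iii).

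Our results concern a test field on a fixed background. They do not cover back reaction, or an apparatus entangled with the radiation that has yet to be emitted. For $|\gamma|\neq0,2$ and intermediate values of $CT_H$, we have determined $L_{\max}$ only between the bounds (\ref{done}) and (\ref{low}).

\end{document}
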